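\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\und}{\underline}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\ppp}{{+}{+}{+}}
\newcommand{\mmm}{{-}{-}{-}}

\title{A short proof of the renewal property of the\\ $d=1$ Ising model with Kac potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ising chain with a Kac potential below the mean field critical temperature. Cassandro, Merola and Presutti proved that, at a fixed small value of the Kac parameter $\ga$, its plus, minus and interface intervals form a renewal process. We deduce this from the Markov property of the block spins, by tossing a coin in each plus interval. The proof uses no estimate on the stability of the phases. Separate elementary arguments relate the renewal law to the pressure and give its behavior as $\ga\to0$.

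\medskip\noindent
2010 Mathematics subject classification: 82B05, 82B20, 60K05.
\end{abstract}

\section{Introduction}

Let $J$ be a smooth, even probability density with support in $[-1,1]$. The model studied here has spins $\si(x)=\pm1$, $x\in\mathbb Z$, and hamiltonian
\begin{equation}\label{ham}
H_\ga(\si)=-\frac12\sum_{x\ne y}J_\ga(x,y)\si(x)\si(y),\qquad J_\ga(x,y)=\ga c_\ga J(\ga(x-y)),
\end{equation}
with $c_\ga=1+O(\ga)$ chosen so that $\sum_{y\neq x}J_\ga(x,y)=1$. We fix $\beta>1$. The mean field free energy
\[
f_\beta(m)=-\frac{m^2}2-\frac{S(m)}\beta,\qquad
S(m)=-\frac{1-m}2\log\frac{1-m}2-\frac{1+m}2\log\frac{1+m}2,
\]
then has two nondegenerate minima $\pm m_\beta$. The DLR measure $\mu_\ga$ is nevertheless unique, and along the line the local magnetization keeps switching between these two values.

Cassandro, Orlandi and Presutti \cite{COP} described the switching in the limit $\ga\to0$. The coarse graining of Lebowitz and Penrose \cite{LP} leads to the functional
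\begin{equation}\label{F}
\cF(m)=\int V(m(r))\,dr+\frac14\iint J(r-r')[m(r)-m(r')]^2\,dr\,dr',\qquad V=f_\beta-f_\beta(m_\beta).
\end{equation}
A change of phase costs
\begin{equation}\label{fbar}
\bar f=\inf\{\cF(m):\ m(r)\to\mp m_\beta\text{ as }r\to\pm\infty\},
\end{equation}
and the lengths of the phases are asymptotically independent exponential variables, on a scale exponential in $\ga^{-1}$.

Cassandro, Merola and Presutti \cite{CMP} found an exact statement at fixed small $\ga$: some of the plus intervals can be marked in such a way that the process of the intervals starts afresh at each mark. They reduce the plus intervals to a restricted ensemble by cluster expansion, apply Dobrushin's uniqueness theory to an interpolating hamiltonian, and bound the interfaces by a variational analysis. They then normalize a series of weights and pass to infinite volume from a torus with the help of the renewal theorem. We know of no other proof of their result.

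Our purpose is to show that none of these steps is needed for it. The argument rests on two observations.
\begin{itemize}
\item Under $\mu_\ga$ the block spins are a finite Markov chain with positive transition probabilities. The probability of a string of intervals is thus a product of matrices, and the matrix of a plus interval dominates a matrix of rank one. This is enough to define the marks, however small the entries may be.
\item The marks are constructed directly on top of $\mu_\ga$. The weights of the pieces between marks are therefore conditional probabilities from the start. There is no normalization to prove and no limit to take.
\end{itemize}

Extracting a rank one part from a kernel is Doeblin's device, developed into the splitting method by Athreya and Ney \cite{AN} and Nummelin \cite{N}. Tossing the coins after the path has been sampled is as in \cite{MTY}. Lalley \cite{L} obtained regenerative representations of general one dimensional Gibbs states, and splitting is a standard tool for Markov renewal processes; see \cite{A} and, in connection with transfer operators, \cite{CHJ}. The idea of splitting inside the plus intervals and the form of the weights are taken from \cite{CMP}. Our contribution is to carry out the splitting on the infinite volume chain, and to obtain the estimates for small $\ga$ from a switching argument.

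Sections \ref{s2} and \ref{s3} contain the definitions and the statements, and Section \ref{s4} is a guide to the proofs. The renewal property is proved in full in Sections \ref{s5} and \ref{s6}. The remainder of the paper concerns the thermodynamics.

\section{Plus, minus and interface intervals}\label{s2}

The setting is that of \cite{CMP}. Fix $\zeta\in(0,m_\beta)$ and $\delta\in\{2^{-k},k\geq1\}$, and let
\[
\ell^-_\ga=\delta\ga^{-1},\qquad \ell^+_\ga=\ga^{-5/4},\qquad \ga\in\{2^{-4n},n\ge1\}.
\]
We always assume that $\ell^-_\ga\ge1/\zeta$ and that $\ell^-_\ga$ is a multiple of $\ga^{-1/2}$. Divide $\mathbb Z$ into \emph{blocks} of length $\ell^+_\ga$, and each block into \emph{cells} of length $\ell^-_\ga$. The configuration in the $i$-th block is the block spin $s_i\in\cS=\{-1,1\}^{\ell^+_\ga}$. There are three phase indicators.
\begin{itemize}
\item A cell has $\eta=\pm1$ if its average spin is within $\zeta$ of $\pm m_\beta$.
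\item $\theta_i=\theta(s_i)=\pm1$ if all the cells of block $i$ have $\eta=\pm1$.
\item $\Theta_i=\pm1$ if $\theta_{i-1}=\theta_i=\theta_{i+1}=\pm1$.
\end{itemize}
In all other cases the indicator is $0$. The function $\theta$ is odd and takes all three values. We write $\cS^+=\{s:\theta(s)=1\}$. From now on positions and lengths are counted in blocks.

\medskip\noindent
{\bf Definition.} A $+-$ \emph{interface} is a maximal run of zeros of $\Theta$ which has $\Theta=1$ on its left and $\Theta=-1$ on its right; $-+$ interfaces are defined symmetrically. A \emph{plus interval} is the stretch between a $-+$ interface and the next interface. A \emph{minus interval} is the stretch between a $+-$ interface and the next interface.

\medskip
Almost surely $\Theta$ takes both values $\pm1$ infinitely often in both directions (this is clear from \eqref{Q} below). We then get a partition $\om$ of $\mathbb Z$ whose atoms are, in cyclic order, plus intervals, $+-$ interfaces, minus intervals and $-+$ interfaces. An interface has length at least $2$. Let $\Om$ be the space of such partitions and $P_\ga$ the law of $\om$ under $\mu_\ga$. A \emph{local set} in $\Om$ prescribes the types and the left endpoints of finitely many consecutive atoms.

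We shall read the sequence $\theta_i$ as a word in the letters $+,0,-$.
\begin{itemize}
\item A \emph{plus word} begins and ends with ${+}{+}$ and does not contain $\mmm$. The words $+$ and ${+}{+}$ are included. A \emph{minus word} is the negative of a plus word.
\item An \emph{interface word} begins with ${+}{+}$, ends with ${-}{-}$, and contains neither $\ppp$ nor $\mmm$.
\end{itemize}

\section{Main results}\label{s3}

\subsection{The renewal process}

A \emph{rod} is a finite list $\und u=(u_{\ell,1},\dots,u_{\ell,4})_{\ell=1,\dots,k}$, $k\geq1$, of quadruples of integers with
\[
u_{1,1}\ge3,\qquad u_{\ell,1},u_{\ell,3}\ge1,\qquad u_{\ell,2},u_{\ell,4}\ge2 .
\]
Let $\cR$ be the set of rods and $|\und u|=\sum u_{\ell,m}$. Let $\Om^*$ be the space of sequences $(\und u_i,x_i)_{i\in\mathbb Z}$ with $\und u_i\in\cR$, $x_i\in\mathbb Z$ and $x_{i+1}-x_i=|\und u_i|$, modulo shifts of the label $i$. We call the $x_i$ \emph{marks}. The entries of $\und u_i$ are read as the lengths of successive atoms, starting with a plus interval at $x_i$. Forgetting the marks then gives a map $\phi:\Om^*\to\Om$. The \emph{cylinder} $C_{(\und v_i,y_i)_{i\in[1,k]}}$ is the event that $(\und v_1,y_1),\dots,(\und v_k,y_k)$ are consecutive terms of the sequence. We give $\Om^*$ the $\si$-algebra generated by the cylinders.

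The following is the main theorem of \cite{CMP} (Theorem 2 there), together with the properties of the weights listed in Section 3 of that paper.

\begin{thm}[Renewal property]\label{T1}
There is a probability $w_\ga$ on $\cR$ such that:
\begin{itemize}
\item[(i)] $w_\ga(\und u)>0$ for every $\und u\in\cR$.
\item[(ii)] For some positive $c$ and $\delta_\ga$ and all $R>0$, $\sum_{|\und u|\ge R}w_\ga(\und u)\le ce^{-\delta_\ga R}$. In particular $\alpha_\ga^{-1}:=\sum_{\und u}|\und u|\,w_\ga(\und u)$ is finite.
\item[(iii)] There is a unique probability $P^*_\ga$ on $\Om^*$ with
\begin{equation}\label{cyl}
P^*_\ga\big[C_{(\und v_i,y_i)_{i\in[1,k]}}\big]=\alpha_\ga\prod_{i=1}^kw_\ga(\und v_i).
\end{equation}
\item[(iv)] For each local set $X^*$, $\phi^{-1}X^*$ is a countable disjoint union of cylinders $C_i$, and $P_\ga[X^*]=\sum_iP^*_\ga[C_i]$. Thus $P_\ga=P^*_\ga\phi^{-1}$.
\end{itemize}
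\end{thm}

No smallness is required beyond the assumptions of Section \ref{s2}. The constant $c$ in (ii) is made independent of $\ga$ in Theorem \ref{T3}.

\subsection{Thermodynamics of the model}

For a set $E$ of words of length $n$ and boundary blocks $s_0=s$, $s_{n+1}=s'$, put
\[
Z(E|s,s')=\sum_{s_1,\dots,s_n}\mathbf 1_{\theta_1\cdots\theta_n\in E}\;e^{-\beta H_\ga(s_1,\dots,s_n|s,s')},
\]
where the energy includes the interaction with $s$ and $s'$. Let $s,s'\in\cS^+$. We write $Z^+_n(s,s')$ when the constraint is that $\theta_0\cdots\theta_{n+1}$ be a plus word. We write $Z^{+-}_{m,u}(s,-s')$ when $n+2=2m+u$, the first $m$ letters of $\theta_0\cdots\theta_{n+1}$ form a plus word, the middle $u+2$ an interface word and the last $m$ a minus word. The plus pressure and the weight of an interface are
\begin{equation}\label{lims}
p^+_\ga=\lim_{n\to\infty}\frac{\log Z^+_n(s,s')}{\beta n\ell^+_\ga},\qquad
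\eps_\ga(u)=\lim_{m\to\infty}\frac{Z^{+-}_{m,u}(s,-s')}{Z^+_{2m+u-2}(s,s')},\qquad
\eps_\ga=\sum_{u\ge2}\eps_\ga(u).
\end{equation}
Let $p_\ga$ be the true pressure and $Z_n^{\rm pbc}$ the partition function on a ring of $2n+1$ blocks. The next statement contains Theorem 3 of \cite{CMP}.

\begin{thm}\label{T2}
The limits in \eqref{lims} exist and do not depend on $s,s'$. There is $\la_\ga>0$ such that
\[
p_\ga=p^+_\ga+\frac{\la_\ga}{\beta\ell^+_\ga}.
\]
In Theorem \ref{T1} one can take $w_\ga(\und u)=e^{-\la_\ga|\und u|}\hat w(\und u)$, where $\hat w$, defined in Section \ref{s7}, is the statistical weight of the rod normalized by the plus pressure. No other value of $\la_\ga$ makes this a probability. Finally $Z_n^{\rm pbc}e^{-\beta p_\ga(2n+1)\ell^+_\ga}\to1$ exponentially fast as $n\to\infty$.
\end{thm}

\begin{thm}\label{T3}
Let $w_\ga$ be as in Theorem \ref{T2}. There is $c>0$ such that, with $C_\ga=\exp\{c\ga^{-3/4}\log\ga^{-1}\}$ and for all small $\ga$,
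\[
C_\ga^{-1}\le\eps_\ga\, e^{\beta\bar f/\ga}\le C_\ga,\qquad
|\la_\ga-\eps_\ga|+\Big|\alpha_\ga-\frac{\eps_\ga}2\Big|\le C_\ga\eps_\ga^2,\qquad
\sum_{|\und u|\ge R}w_\ga(\und u)\le5e^{-\eps_\ga R/4}.
\]
In particular $\ga\log\la_\ga$ and $\ga\log\alpha_\ga$ tend to $-\beta\bar f<0$.
\end{thm}

\noindent
{\bf Remark.} The bound on $\la_\ga$ is of the form given in Section 3 of \cite{CMP}. In that paper the bound on $\alpha_\ga$ is stated, with the proof omitted, with a constant independent of $\ga$ in place of $C_\ga$; Section 8 there states the same for $\la_\ga$. We do not prove these refinements, nor the uniform mixing bound of \cite[Theorem 4]{CMP}. Theorems \ref{T1} and \ref{T2} do not depend on them.

\section{Outline of proofs}\label{s4}

\begin{itemize}
\item Section \ref{s5} expresses the probability of a string of intervals as a product of matrices.
\item Section \ref{s6} defines the marks and proves Theorem \ref{T1}. The construction works for any two positive vectors $h$ and $\nu$.
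\item Section \ref{s7} chooses $h$ and $\nu$ from the chain killed at the first $\mmm$. This gives Theorem \ref{T2} and recovers the weights of \cite{CMP}.
\item Section \ref{s8} derives Theorem \ref{T3} from three bounds on the matrices, which are proved in Appendix \ref{app}.
\end{itemize}

Two textbook facts are used. The first is the Perron--Frobenius theorem \cite{S}: if some power of a nonnegative matrix has positive entries, then its spectral radius is a simple eigenvalue with positive left and right eigenvectors, and all other eigenvalues have smaller modulus. The second is the Markov description \eqref{Q} of finite range Gibbs measures on $\mathbb Z$.

\section{Statistical weight of the intervals}\label{s5}

Since $\ell^+_\ga\ge\ga^{-1}$, only adjacent blocks interact. Let $H_\ga(s)$ be the energy inside a block and $W_\ga(s,s')$ the interaction of a block with the next one. The matrix $T(s,s')=e^{-\beta W_\ga(s,s')-\beta H_\ga(s')}$ has positive entries. Let $\tau$ be its leading eigenvalue and $v$ a positive right eigenvector; by uniqueness $v(-s)=v(s)$. Under the unique DLR measure, $(s_i)$ is the stationary Markov chain with transition probability
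\begin{equation}\label{Q}
Q(s,s')=\frac{T(s,s')v(s')}{\tau v(s)}>0,\qquad Q(-s,-s')=Q(s,s'),
\end{equation}
see \cite[Chapter 3]{G}. Define matrices indexed by $s,s'\in\cS^+$:
\begin{align*}
A_u(s,s')&=\mu_\ga[\theta_1\cdots\theta_u\text{ is a plus word},\ s_u=s'\mid s_1=s],&&u\ge1,\\
B_u(s,s')&=\mu_\ga[\theta_0\cdots\theta_{u+1}\text{ is an interface word},\ s_{u+1}=-s'\mid s_0=s],&&u\ge2.
\end{align*}
Then $A_1$ is the identity. For $u\ge2$ all entries of $A_u$ and $B_u$ are positive, as the words ${+}\cdots{+}$ and ${+}{+}0\cdots0{-}{-}$ show.

\begin{lemma}\label{Lprod}
There are a row vector $\xi$ and a column vector $\chi$ on $\cS^+$ with the following property. For any $k\geq 0$, the probability that a plus interval starts at a given site, and that the successive atoms from there on have lengths $u_1,\dots,u_{4k+1}$, is
\begin{equation}\label{prod}
\xi\,A_{u_1}B_{u_2}A_{u_3}B_{u_4}A_{u_5}\cdots B_{u_{4k}}A_{u_{4k+1}}\,\chi .
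\end{equation}
Each term in the expansion of this product is the probability of the same event with the end blocks of all its plus and minus intervals prescribed. The matrix indices are these blocks, with the sign reversed for the minus intervals.
\end{lemma}

\noindent
{\bf Proof.} Let the proposed atoms cover $[x,y]$. We claim that the event is the intersection of the following three.
\begin{itemize}
\item[(a)] For some $j<x$, $\theta_j\cdots\theta_x$ is the negative of an interface word and $\theta_{j-1}=-1$.
\item[(b)] Each proposed plus (minus) interval carries a plus (minus) word. Each proposed $+-$ ($-+$) interface, enlarged by one site at both ends, carries an interface word (the negative of one).
\item[(c)] For some $j>y$, $\theta_y\cdots\theta_j$ is an interface word and $\theta_{j+1}=-1$.
\end{itemize}
These are necessary, because $\Theta=1$ at the ends of a plus interval and $\Theta\ge0$ inside it, symmetrically for a minus interval, and $\Theta=0$ on an interface. They are also sufficient. At an interior letter of a word, $\Theta$ is determined by that word and is as required. At a letter shared by two words, both neighbors are equal to that letter, since every word of length at least $2$ begins and ends with a double letter and a one letter word lies between two longer ones. So $\Theta$ has the required value $\pm1$ there. In (a) and (c) we likewise have $\Theta_j=-1$.

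Consecutive words overlap in exactly one block. The Markov property at these blocks and the symmetry in \eqref{Q} give \eqref{prod}, with $\xi(s)=\mu_\ga[\text{(a)},\,s_x=s]$ and $\chi(s)=\mu_\ga[\text{(c)}\mid s_y=s]$. \qed

\section{The weights $w_\ga$ and proof of Theorem \ref{T1}}\label{s6}

Fix a column vector $h$ and a row vector $\nu$ on $\cS^+$ with positive entries; for Theorem \ref{T1} alone one may take $h=\nu=1$. Thus $h\nu$ is a matrix of rank one and $\nu h$ is a number. Put $a_1=a_2=0$ and
\begin{equation}\label{au}
a_u=(1-2^{-u})\min_{s,s'}\frac{A_u(s,s')}{h(s)\nu(s')}\quad(u\ge3),\qquad K_u=A_u-a_uh\nu\quad(u\geq1).
\end{equation}
For a rod with $k$ quadruples define, with the product ordered from left to right,
\begin{equation}\label{w}
w_\ga(\und u)=a_{u_{1,1}}\;\nu\,B_{u_{1,2}}A_{u_{1,3}}B_{u_{1,4}}
\prod_{\ell=2}^k\big(K_{u_{\ell,1}}B_{u_{\ell,2}}A_{u_{\ell,3}}B_{u_{\ell,4}}\big)\,h .
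\end{equation}
We have $a_{u_{1,1}}>0$, and each matrix in \eqref{w} is the identity or has positive entries. This proves (i).

\medskip\noindent
{\bf The marks.} Sample the spins with law $\mu_\ga$. Then toss an independent coin for each plus interval. If the interval has length $u$ and end blocks $s,s'$, mark its left endpoint with probability
\[
\frac{a_u\,h(s)\nu(s')}{A_u(s,s')}\in[0,1].
\]
Call $\mathbb P$ the joint law of spins and marks. It is translation invariant.

\medskip\noindent
{\bf Marks are frequent.} Suppose that eleven consecutive blocks read $\mmm{+}{+}{+}{+}{+}\mmm$. Then the three central ones form a plus interval, which is marked with probability at least $\rho:=\min_{s,s'} a_3h(s)\nu(s')/A_3(s,s')>0$. Given all the blocks to its left, this word has probability at least $(\min Q)^{11}$. Using disjoint groups of eleven blocks we get
\begin{equation}\label{gap}
\mathbb P[\text{no mark in }[1,n]]\le\big(1-\rho(\min Q)^{11}\big)^{\lfloor n/11\rfloor}.
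\end{equation}
Hence almost surely the marks are unbounded in both directions. They cut $\om$ into rods, which belong to $\cR$ because a marked interval has length at least $3$. We obtain a random element of $\Om^*$ whose image under $\phi$ is $\om$. Let $P^*_\ga$ be its law. By construction $P_\ga=P^*_\ga\phi^{-1}$.

\medskip\noindent
{\bf Probability of a cylinder.} By Lemma \ref{Lprod}, requiring a plus interval to be marked replaces its factor $A_u$ in \eqref{prod} by $a_uh\nu$. Requiring it to be unmarked replaces $A_u$ by $K_u$. In particular
\[
\alpha:=\mathbb P[\text{there is a mark at }0]=(\xi h)\Big(\sum_{u}a_u\Big)(\nu\chi),
\]
and $\alpha>0$ since marks exist. The cylinder in \eqref{cyl} prescribes the atoms between $y_1$ and $y_{k+1}:=y_k+|\und v_k|$. It requires marks at $y_1,\dots,y_{k+1}$ and at no other site in between. The length of the plus interval at $y_{k+1}$ is free, and we sum over it. At each mark the factor $h\nu$ breaks the matrix product, so that
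\[
P^*_\ga\big[C_{(\und v_i,y_i)_{i\in[1,k]}}\big]
=(\xi h)\prod_{i=1}^kw_\ga(\und v_i)\;\Big(\sum_ua_u\Big)(\nu\chi)=\alpha\prod_{i=1}^kw_\ga(\und v_i).
\]

\medskip\noindent
{\bf Conclusion.} A mark at $0$ is followed by exactly one rod, so $\sum_{\und u}w_\ga(\und u)=1$. The origin is covered by exactly one rod, and a rod $\und u$ can cover it in $|\und u|$ ways. So $\alpha\sum_{\und u}|\und u|w_\ga(\und u)=1$, that is $\alpha=\alpha_\ga$, and \eqref{cyl} holds. For $n\geq1$,
\[
\alpha\sum_{|\und u|>n}w_\ga(\und u)=\mathbb P[\text{a mark at $0$ and none in }[1,n]],
\]
and (ii) follows from \eqref{gap}.

Finally consider the cylinders whose rods all meet $[-n,n]$ and together cover it. They form a countable partition of $\Om^*$. As $n$ grows these partitions refine one another and generate the $\si$-algebra, which gives the uniqueness in (iii). If the endpoints prescribed by $X^*$ lie in $[-n,n]$, then $\phi^{-1}X^*$ is a union of members of the $n$-th partition. This gives (iv), and Theorem \ref{T1} is proved. \qed

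\section{The plus pressure and proof of Theorem \ref{T2}}\label{s7}

Let $M$ be the transition matrix of the pairs $(s_{i-1},s_i)$, killed when $\mmm$ appears:
\[
M\big((s,t),(t,t')\big)=Q(t,t')\,\big(1-\mathbf 1_{\theta(s)=\theta(t)=\theta(t')=-1}\big),
\]
all other entries being $0$. Any pair leads to any other in three steps through a block of $\cS^+$, so $M^3$ has positive entries. The row sums of $M$ are at most $1$ and some are smaller. Its leading eigenvalue is therefore $e^{-\la_\ga}$ with $\la_\ga>0$. Put $\hat M=e^{\la_\ga}M$. Then $\hat M^n\to\Pi=\mathsf r\,\mathsf l$, where $\mathsf r$ and $\mathsf l$ are positive right and left eigenvectors with $\mathsf l\,\mathsf r=1$.

Set $\hat A_u=e^{\la_\ga(u-1)}A_u$ and $\hat B_u=e^{\la_\ga(u+1)}B_u$. For $u\ge2$,
\begin{equation}\label{AM}
\hat A_u(s,s')=e^{\la_\ga}\sum_{t,t'\in\cS^+}Q(s,t)\,\hat M^{u-2}\big((s,t),(t',s')\big).
\end{equation}
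Consequently
\begin{equation}\label{hnu}
\lim_{u\to\infty}\hat A_u=h\nu,\qquad h(s):=e^{\la_\ga}\sum_{t\in\cS^+}Q(s,t)\mathsf r(s,t),\qquad \nu(s'):=\sum_{t'\in\cS^+}\mathsf l(t',s').
\end{equation}
From now on we use these $h$ and $\nu$ in Section \ref{s6}. Put $\hat a_u=e^{\la_\ga(u-1)}a_u$ and $\hat K_u=e^{\la_\ga(u-1)}K_u$, and define $\hat w$ by \eqref{w} with hats on $a,A,B,K$. The shifts $\pm1$ cancel in each quadruple, so $w_\ga(\und u)=e^{-\la_\ga|\und u|}\hat w(\und u)$.

\medskip\noindent
{\bf Proof of Theorem \ref{T2}.} We have $Z_n^{\rm pbc}=\operatorname{tr}T^{2n+1}$. The Perron--Frobenius theorem gives $\tau=e^{\beta p_\ga\ell^+_\ga}$ and the last assertion. By \eqref{Q},
\begin{equation}\label{muZ}
\mu_\ga[\theta_1\cdots\theta_n\in E,\ s_{n+1}=s'\mid s_0=s]=\tau^{-n-1}Z(E|s,s')\,e^{-\beta H_\ga(s')}\frac{v(s')}{v(s)} .
\end{equation}
Apply this to $A_{n+2}$. By \eqref{hnu}, $p^+_\ga$ exists and $e^{\beta p^+_\ga\ell^+_\ga}=\tau e^{-\la_\ga}$, which is the stated relation. It also shows that $\hat A_u$ and $\hat B_u$ are given by \eqref{muZ} with $p_\ga^+$ in place of $p_\ga$. Since $H_\ga$ and $v$ are even,
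\begin{equation}\label{eps}
\eps_\ga(u)=\lim_{m\to\infty}\frac{(\hat A_m\hat B_u\hat A_m)(s,s')}{\hat A_{2m+u}(s,s')}=\nu\hat B_uh .
\end{equation}
Lastly, the function
\[
\Psi(z)=\sum_{\und u\in\cR}e^{-z|\und u|}\hat w(\und u)
\]
equals $1$ at $z=\la_\ga$ by Theorem \ref{T1}. On the real line it is strictly decreasing where it is finite, so $\la_\ga$ is the only such value. \qed

\medskip\noindent
{\bf Remark.} In the notation of \cite{CMP}, formula \eqref{muZ} gives
\[
\frac{\hat A_{n+2}(s,s')}{h(s)\nu(s')}=e^{G^{(1)}_{\ga,n}(s,s')},\qquad \nu(s)\hat B_u(s,s')h(s')=e^{V^2_u(s,-s')}.
\]
If the factor $1-2^{-u}$ is dropped from \eqref{au}, then $w_\ga$ is the weight $w_{\la_\ga}$ of that paper. All our proofs hold for that choice too, except that (i) then requires $K_u\ne0$ for all $u$. The factor is there only to guarantee this.

\section{The weights for small $\ga$ and proof of Theorem \ref{T3}}\label{s8}

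Let $\kappa=\ga^{-3/4}\log\ga^{-1}$. In the rest of the paper $\ga$ is small, constants depend only on $\beta,J,\zeta,\delta$, and $C_\ga=e^{c\kappa}$ with $c$ changing from line to line. We write $X\approx Y$ for $C_\ga^{-1}Y\le X\le C_\ga Y$. Inequalities and absolute values of matrices are taken entrywise. The following bounds are proved in Appendix \ref{app}.

\begin{thm}\label{T4}
We have $\bar f>0$, and
\begin{align}
&|\hat A_u-h\nu|\le C_\ga e^{-u/C_\ga}\,h\nu&&(u\ge3),\label{b1}\\
&\nu\hat A_uh\approx1&&(u=1,2),\label{b2}\\
&\hat B_u\le C_\ga e^{-\beta\bar f/\ga-u}\,h\nu\quad(u\ge2),&&\hat B_3\ge C_\ga^{-1}e^{-\beta\bar f/\ga}\,h\nu.\label{b3}
\end{align}
\end{thm}

\noindent
{\bf Proof of Theorem \ref{T3}.} As in \cite[Section 8]{CMP}, we compare $\Psi(z)$ with $(\eps/z)^2$, where $\eps=\eps_\ga$. The case $u=1$ of \eqref{b2} says that $\nu h\approx1$. Hence $\eps\approx e^{-\beta\bar f/\ga}$ by \eqref{eps} and \eqref{b3}. In particular $C_\ga\eps\to0$.

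For complex $z$ with $|z-\eps|\le\eps/2$ put
\[
\mathsf a=\sum_ue^{-z(u-1)}\hat a_u,\qquad\mathsf K=\sum_ue^{-z(u-1)}\hat K_u,\qquad
\mathsf B=\sum_ue^{-z(u+1)}\hat B_u,\qquad\mathsf A=\mathsf a\,h\nu+\mathsf K .
\]
By \eqref{b1}, $|\hat a_u-1|\le C_\ga e^{-u/C_\ga}$ for $u\geq3$. Using Theorem \ref{T4} and $|e^{-z(u+1)}-1|\le|z|(u+1)$ we find
\[
\mathsf a=\frac1z+O(C_\ga),\quad\nu|\mathsf K|h\le C_\ga,\quad\nu|\mathsf A|h\le\frac{C_\ga}\eps,\quad
|\mathsf B|\le C_\ga\eps\,h\nu,\quad\nu\mathsf Bh=\eps+O(C_\ga\eps^2).
\]
Summing over the rods with $k+1$ quadruples and then over $k$ gives
\[
\Psi(z)=\sum_{k\ge0}\mathsf a\;\nu\,\mathsf{BAB}\,(\mathsf{KBAB})^k\,h .
\]
Replace each $|\mathsf B|$ by its rank one bound. The $k$-th term is then at most $\eps^{-1}(C_\ga\eps)^{k+1}$ in modulus. Applied to real $z$, this also shows that the series defining $\Psi$ converges absolutely in the disc. The term $k=0$ equals $(\mathsf a\,\nu\mathsf Bh)^2+\mathsf a\,\nu\mathsf{BKB}h$. Altogether
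\begin{equation}\label{Psi}
\Psi(z)=(\eps/z)^2+O(C_\ga\eps),\qquad|z-\eps|\le\eps/2 .
\end{equation}
So $\Psi(\eps/2)>1>\Psi(3\eps/2)$, and $\la_\ga$ lies between $\eps/2$ and $3\eps/2$. Now $\Psi(\la_\ga)=1$ yields $\la_\ga=\eps+O(C_\ga\eps^2)$. Cauchy's estimate for the derivative of the remainder in \eqref{Psi} gives
\[
\alpha_\ga^{-1}=-\Psi'(\la_\ga)=\frac{2\eps^2}{\la_\ga^3}+O(C_\ga)=\frac2\eps+O(C_\ga).
\]
Finally $\sum_{|\und u|\ge R}w_\ga(\und u)\le e^{-(\la_\ga-\eps/2)R}\,\Psi(\eps/2)\le5e^{-\eps R/4}$. \qed

\appendix

\section{Coarse graining, switching and proof of Theorem \ref{T4}}\label{app}

\subsection{Coarse graining}

In this appendix the unit of length is $\ga^{-1}$ sites, so a block has length $\ga^{-1/4}$. Averaging a spin configuration over consecutive intervals of length $\ga^{1/2}$ gives a step function, which we call a \emph{lattice profile}. Its values are the multiples of $2\ga^{1/2}$ in $[-1,1]$, and it determines $\eta$ and $\theta$.

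Let $\La$ be the region occupied by the blocks $1,\dots,n$. Extend a profile $m$ on $\La$ by the profiles of the boundary blocks $s,s'$. Define $\cF(m|s,s')$ by \eqref{F}, with the single integral over $\La$ and the double integral over the pairs having at least one point in $\La$. Over the same pairs, define
\[
F(m|s,s')=-\frac1\beta\int_\La S(m)-\frac12\iint J(r-r')m(r)m(r').
\]
Expanding the square in \eqref{F},
\begin{equation}\label{FF}
F(m|s,s')=\cF(m|s,s')+|\La|f_\beta(m_\beta)-\frac12\int_\La dr\int_{\La^c}dr'\,J(r-r')m(r')^2 .
\end{equation}
The Lebowitz--Penrose estimate (\cite{LP}, \cite[Theorem 4.2.2.2]{P}) states that, uniformly in $n,E,s,s'$,
\[
\log Z(E|s,s')=-\beta\ga^{-1}\min F(m|s,s')+O(n\kappa),
\]
where the minimum is over the lattice profiles whose word is in $E\neq\emptyset$. Indeed there are $n\ga^{-3/4}$ averaging intervals. Each contributes $O(\log\ga^{-1})$ through Stirling's formula and through the number of values of $m$. Since $J$ is Lipschitz, each contributes $O(1)$ when its spins are replaced by their average in the energy.

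Let $e(E|s,s')$ be the corresponding minimum of $\cF(m|s,s')$. The last term in \eqref{FF} is a function of $s$ plus a function of $s'$. So \eqref{muZ} becomes
\begin{equation}\label{LP}
\mu_\ga[\theta_1\cdots\theta_n\in E,\ s_{n+1}=s'\mid s_0=s]=g(s)g'(s')\,q^n\exp\{-\beta\ga^{-1}e(E|s,s')+O(n\kappa)\},
\end{equation}
where $q>0$ and the positive even functions $g,g'$ do not depend on $n$ or $E$.

Let $m_\ga$ be $m_\beta$ rounded towards $0$ to a multiple of $2\ga^{1/2}$, and let $s^*\in\cS^+$ be a block with constant profile $m_\ga$. Testing with $m\equiv m_\ga$ shows that, if $E$ contains ${+}\cdots{+}$,
\begin{equation}\label{test}
0\le e(E|s,s')\le c+cn\ga^{1/4},\qquad e(E|s^*,s^*)\le cn\ga^{1/4}.
\end{equation}

\subsection{A switching lemma}

A \emph{window} is an interval $I=[x-1,x+1]$ with $x\in\mathbb Z$. Let $\cF_I$ be \eqref{F} with all variables restricted to $I$. The sum of $\cF_I$ over nonoverlapping windows is at most the total free energy.

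\begin{lemma}\label{Lwin}
For $m:I\to[-1,1]$ we have $\int_I(m\mp m_\beta)^2\le c\,\cF_I(m)$ whenever $\pm\int_Im\ge0$.
\end{lemma}

\noindent
{\bf Proof.} The quadratic form $\frac12\iint_{I\times I}J(r-r')[m(r)-m(r')]^2$ belongs to the operator
\[
m\mapsto d\,m-\int_IJ(\cdot-r')m(r')\,dr',\qquad d(r)=\int_IJ(r-r')\,dr'\ge\tfrac12,
\]
on $L^2(I)$. The integral operator is compact, so $0$ is an isolated point of the spectrum. A null vector is continuous and satisfies $m(r)=m(r')$ whenever $J(r-r')>0$. Each $r$ has such a partner $r'$, which also serves for the points near $r$. So a null vector is locally constant, hence constant. It follows that $\int_I(m-\bar m)^2\le c\,\cF_I(m)$, where $\bar m$ is the mean of $m$. Since the minima of $V$ are nondegenerate, also $\int_I(|m|-m_\beta)^2\le c\,\cF_I(m)$. Conclude with $\big||\bar m|-m_\beta\big|\le|m-\bar m|+\big||m|-m_\beta\big|$. \qed

\medskip
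By the Cauchy--Schwarz inequality there is therefore $c_0>0$ such that $\cF_I(m)<c_0$ forces $\eta\equiv1$ or $\eta\equiv-1$ on $I$. Neighboring windows overlap. Hence $\bar f\ge c_0$, and
\begin{equation}\label{triple}
\text{three consecutive blocks that read neither $\ppp$ nor $\mmm$ cost at least $c_0$.}
\end{equation}

The next lemma selects a place to cut by averaging, as in De Giorgi's slicing argument.

\begin{lemma}[Switching]\label{Lsw}
Let $m_1,m_2$ be lattice profiles on $\La$, each with its own boundary blocks and with free energy at most $C$. Suppose both have $\theta_j=1$ for some $j\in[1,n]$. Then there is an integer $x$ inside block $j$ with the following property. Exchanging the parts of the profiles to the right of $x$, boundary blocks included, keeps $\theta_j=1$ in both and changes the sum of the two free energies by at most $cC\ga^{1/4}$.
\end{lemma}

\noindent
{\bf Proof.} Tile block $j$ by $\ga^{-1/4}/2$ windows. On each of them $m_1$ and $m_2$ have positive mean. By Lemma \ref{Lwin} one of these windows, $I=[x-1,x+1]$, has $\int_I(m_1-m_2)^2\le cC\ga^{1/4}$. The exchange at $x$ cuts no cell, so it preserves $\theta_j=1$. Only the interaction across $x$ is affected, and the total change is
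\[
\int_{r<x}\int_{r'>x}J(r-r')\,(m_1-m_2)(r)\,(m_1-m_2)(r')\,dr\,dr' .
\]
In modulus this is at most $\int_I(m_1-m_2)^2$. \qed

\medskip
Say that a positive matrix $Y$ is \emph{nearly of rank one} if
\[
Y(x,y)Y(x',y')\approx Y(x,y')Y(x',y)\quad\text{for all }x,x',y,y'.
\]
This is a bound on the cross ratios of Birkhoff \cite{B}.

\begin{lemma}\label{Lrank}
The matrix $D(s,s')=\sum_{t\in\cS^+}Q(s,t)Q(t,s')$, $s,s'\in\cS$, is nearly of rank one. So is $M^N$, for some $N$ independent of $\ga$.
\end{lemma}

\noindent
{\bf Proof.} The entries of $D$ are given by \eqref{LP} with $n=1$ and $E=\{+\}$. Take minimizers for two entries. Their free energies are bounded by \eqref{test}, and switching them gives competitors for the two crossed entries. The factors $g,g'$ cancel and $\ga^{-1}\ga^{1/4}\le\kappa$, so one of the two inequalities follows. The other is obtained by exchanging $y$ and $y'$.

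The entry of $M^{n+2}$ from $(s_{-1},s_0)$ to $(s_{n+1},s_{n+2})$ is $Q(s_{n+1},s_{n+2})$ times \eqref{LP}, where $E$ is the set of words such that $\theta_{-1}\cdots\theta_{n+2}$ contains no $\mmm$. By \eqref{test} the minimizers have free energy at most a constant $C$ independent of $n$, as long as $n\ga^{1/4}\le1$. Fix $n=3k$ with $k>2C/c_0$, and divide $\La$ into $k$ triples of blocks. By \eqref{triple}, any two minimizers both read $\ppp$ on some triple. Switch them there. This creates no $\mmm$, and we conclude as before, with $N=n+2$. \qed

\subsection{Bounds on the plus intervals}

Multiply the relation $\hat M^N(x,y)\hat M^N(x',y')\approx\hat M^N(x,y')\hat M^N(x',y)$ by $\mathsf l(x')\mathsf r(y')$ and sum over $x',y'$. This gives $\hat M^N\approx\Pi$. We can thus write $\hat M^N=t\Pi+Y$ with $t=C_\ga^{-1}$, $0\le Y\le C_\ga\Pi$ and $Y\Pi=\Pi Y=(1-t)\Pi$. Then
\[
\hat M^{kN}-\Pi=Y^k-(1-t)^k\Pi,\qquad0\le Y^k\le C_\ga(1-t)^{k-1}\Pi .
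\]
Since $\hat M\Pi=\Pi$, we get $|\hat M^n-\Pi|\le C_\ga e^{-n/C_\ga}\Pi$ for all $n\ge N$. By \eqref{AM} this proves \eqref{b1} for $u\ge N+2$. It also shows that $\hat A_{N+2}\approx h\nu$.

Next we remove the dependence on the end blocks. For $u\ge3$, summing first over the second block shows that each column of $A_u$ is a nonnegative combination of columns of $D$. By Lemma \ref{Lrank},
\[
\frac{A_u(s,s')}{A_u(s^*,s')}\approx\frac{D(s,s^*)}{D(s^*,s^*)}\approx\frac{h(s)}{h(s^*)},
\]
uniformly in $u$; the second relation follows from the first as $u\to\infty$. The first relation holds also for $B_u$, $u\geq2$. The same argument, summing over the next to last block, applies to the second variable of $A_u$ and, after a spin flip, to that of $B_u$. Therefore
\begin{equation}\label{star}
\hat A_u\approx\frac{\hat A_u(s^*,s^*)}{h(s^*)\nu(s^*)}\,h\nu\quad(u\geq3),\qquad
\hat B_u\approx\frac{\hat B_u(s^*,s^*)}{h(s^*)\nu(s^*)}\,h\nu\quad(u\geq2).
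\end{equation}

By \eqref{LP} and \eqref{test}, $A_{n+2}(s^*,s^*)=g(s^*)g'(s^*)q^ne^{O(n\kappa)}$. Letting $n\to\infty$ gives $qe^{\la_\ga}\approx1$. Taking $n=N$ then gives $e^{\la_\ga}g(s^*)g'(s^*)\approx h(s^*)\nu(s^*)$. So \eqref{LP} reads
\begin{multline}\label{LP2}
e^{\la_\ga(n+1)}\mu_\ga[\theta_1\cdots\theta_n\in E,\ s_{n+1}=\pm s^*\mid s_0=s^*]\\
=h(s^*)\nu(s^*)\exp\{-\beta\ga^{-1}e(E|s^*,\pm s^*)+O(n\kappa)\}.
\end{multline}
With \eqref{test} and \eqref{star} this yields $\hat A_u\approx h\nu$ for $3\le u\le N+2$, and completes \eqref{b1}.

For $u=1,2$ the matrix $A_3A_uA_3$ corresponds to the single word ${+}\cdots{+}$ of length $u+4$. Hence $(\hat A_3\hat A_u\hat A_3)(s^*,s^*)\approx h(s^*)\nu(s^*)$ by \eqref{LP2}. On the other hand $\hat A_3\approx h\nu$ gives $\hat A_3\hat A_u\hat A_3\approx(\nu\hat A_uh)\,h\nu$. This proves \eqref{b2}.

\subsection{Bounds on the interfaces}

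By \eqref{star} and \eqref{LP2},
\[
\hat B_u=\exp\{-\beta\ga^{-1}e_u+O(u\kappa)\}\,h\nu ,
\]
where $e_u$ is the minimum of $\cF(m|s^*,-s^*)$ over the lattice profiles for which $\theta_0\cdots\theta_{u+1}$ is an interface word. Replacing the boundary values $\pm m_\ga$ by $\pm m_\beta$ shows that $e_u\ge\bar f-c\ga^{1/2}$. By \eqref{triple}, $e_u\ge c_0\lfloor u/3\rfloor$, which exceeds $\bar f+c_0u/6$ when $u$ is larger than a constant $u_0$. Use the first bound for $u\le u_0$ and the second for $u>u_0$. Since $\ga\kappa\to0$, the upper bound in \eqref{b3} follows.

It remains to prove that $e_3\le\bar f+c\ga^{1/4}$. Take $m$ as in \eqref{fbar} with $\cF(m)\le\bar f+\ga$. Divide the line into intervals of length $\ga^{-1/4}/4$, and in each of them choose a window with $\cF_I(m)\le c\ga^{1/4}$. The mean of $m$ on these windows is positive far to the left and negative far to the right. So there are two successive chosen windows on which it is respectively nonnegative and negative.

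Set $m=m_\beta$ to the left of the center of the first window, and $m=-m_\beta$ to the right of the center of the second. Only the interactions across the two centers can increase. By Lemma \ref{Lwin} they are now at most $c\ga^{1/4}$. Translate the new profile so that it differs from $\pm m_\beta$ only in the middle half of the second of three blocks.

Finally average it over the intervals of length $\ga^{1/2}$ and round towards $0$, to obtain a lattice profile. Both operations increase the entropy, because $S$ is concave and even. They change the other terms in \eqref{FF} by $O(\ga^{1/2})$ per unit length, hence by $O(\ga^{1/4})$ in all. With the boundary blocks $s^*$ and $-s^*$, the resulting profile reads ${+}{+}0{-}{-}$, which is an interface word. Thus $e_3\le\bar f+c\ga^{1/4}$, and Theorem \ref{T4} is proved. \qed

\end{document}
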